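\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EG}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FNV}{\mathcal{F}_{N,V}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title[Edge Statistics via a Covariance Inequality]
{Edge Statistics for Repulsive Particle Systems via a Covariance Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriecherbauer and Venker determined the edge behavior of unitary invariant
ensembles perturbed by a smooth pair interaction: Airy correlations, the
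Tracy-Widom law, and moderate and large deviations of the rightmost particle.
We derive all three results from one determinant inequality, which bounds the
covariance of a complex multiplicative statistic with the local statistics of a
determinantal ensemble. Asymptotics of orthogonal polynomials enter for a single
external field only, and neither truncation nor analytic continuation in the
interaction is needed. The error bounds known for negative-definite interactions
are obtained without that restriction, and a decay condition on the Fourier
transform of the interaction is removed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Log-gases with additional smooth interactions go back to \cite{BPS}, where their
global behavior was studied. For pair interactions, G\"otze and Venker \cite{GV}
established the sine kernel law in the bulk, and Kriecherbauer and Venker
\cite{KV} described the edge. The aim of this paper is to give a short proof of
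the three main theorems of \cite{KV}, in a somewhat stronger form.

The ensembles in question have the density
\begin{align*}
 P_{N,Q}^h(x):=\frac1{Z_{N,Q}^h}\prod_{i<j}|x_i-x_j|^2
 \exp\Big\{-N\sum_{j=1}^NQ(x_j)-\sum_{i<j}h(x_i-x_j)\Big\}
\end{align*}
on $\R^N$. We write $\rho_{N,Q}^{h,k}$ for the marginal density of
$(x_1,\dots,x_k)$, and $P_{N,Q}$ for the unitary invariant ensemble obtained
with $h=0$. Throughout, $h$ is an even, real analytic Schwartz function. Then
$h(t)=\int\cos(\xi t)\,dm(\xi)$ for the even signed measure
$dm=(2\pi)^{-1/2}\widehat h(\xi)\,d\xi$, whose positive and negative parts
$m_+,m_-$ have moments of all orders. The field $Q$ is even and real analytic,
and we assume
\begin{align}\label{convex}
 \alpha_Q:=\inf_\R Q''>\alpha^h:=\sup_\R(-h'')+2\kappa,
 \qquad \kappa:=\int\xi^2\,dm_-(\xi).
\end{align}

By Schauder's fixed point theorem there is a symmetric, compactly supported
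probability measure $\mu$ which is the equilibrium measure of the field
\[
 V(t):=Q(t)+\int h(t-s)\,d\mu(s),
\]
see \cite[Lemma 3.1]{GV} and its proof. This field is even and real analytic,
and $\alpha_V>2\kappa$. Hence $\mu$ lives on an interval $[-b,b]$, with density
$(2\pi b^2)^{-1}\sqrt{b^2-t^2}\,G_V(t/b)$, where
\[
 G_V(x):=\frac{b^2}{\pi}\int_{-1}^1\int_0^1
 \frac{V''(bx+bu(s-x))}{\sqrt{1-s^2}}\,du\,ds>0
\]
(see \cite[Sections 1 and 2]{KSSV}). The edge scaling and the Airy kernel are
\begin{gather*}
 \tau(u):=b+\frac{u}{c^*N^{2/3}},\qquad c^*:=\frac{2^{-1/3}}{b}\,G_V(1)^{2/3},\\
 K_\Ai(u,v):=\int_0^\infty\Ai(u+r)\Ai(v+r)\,dr .
\end{gather*}
We begin with the correlation functions.

\begin{thrm}\label{thm_cor}
Fix $k\ge1$ and $q\in\R$. Uniformly in $u\in[q,\infty)^k$,
\[
 \Big(\frac{N^{1/3}}{c^*}\Big)^k\rho_{N,Q}^{h,k}\big(\tau(u_1),\dots,\tau(u_k)\big)
 =\det\big[K_\Ai(u_i,u_j)\big]_{i,j\le k}+\O(N^{-1/3}).
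\]
\end{thrm}

Next we consider the largest particle $x_{\max}$. Its fluctuations follow the
Tracy-Widom distribution \cite{TW},
\begin{align}\label{F2}
 F_2(u):=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int_{(u,\infty)^k}
 \det\big[K_\Ai(v_i,v_j)\big]_{i,j\le k}\,dv .
\end{align}

\begin{thrm}\label{thm_TW}
Fix $q\in\R$. Uniformly in $u\ge q$,
\[
 P_{N,Q}^h\big((x_{\max}-b)c^*N^{2/3}\le u\big)=F_2(u)+\O(N^{-1/3}).
\]
In particular, the left hand side converges to $F_2$ uniformly on $\R$.
\end{thrm}

Further to the right, the upper tail of $x_{\max}$ is governed by
\[
 \FNV(t):=\frac{b^2e^{-N\eta_V(t/b)}}{4\pi N(t^2-b^2)\eta_V'(t/b)},\qquad
 \eta_V(x):=\int_1^x\sqrt{s^2-1}\,G_V(s)\,ds .
\]
For $h=0$ this was shown in \cite{EKS}.

\begin{thrm}\label{thm_dev}
Fix $T>b$. There is $B>1$ such that for all $N$ and all
$t\in(b+N^{-2/3},T)$ the following holds.
\begin{enumerate}[a)]
\item $B^{-1}\FNV(t)\le P_{N,Q}^h(x_{\max}>t)\le B\,\FNV(t)$.
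\item $\displaystyle\Big|\frac{P_{N,Q}^h(x_{\max}>t)}{\FNV(t)}-1\Big|
 \le B\Big(\frac1{N(t-b)^{3/2}}+\sqrt{t-b}\Big)$.
\end{enumerate}
In particular, the quotient in b) tends to $1$ uniformly on $(p_N,q_N)$ whenever
$N^{2/3}(p_N-b)\to\infty$ and $q_N\to b$.
\end{thrm}

\begin{remark}\label{rem}\leavevmode
\begin{enumerate}[a)]
\item These statements contain Theorems 3, 5 and 6 of \cite{KV}. There
$\widehat h$ is assumed to decay exponentially, error bounds are given only for
$\widehat h\le0$, and the rate in the first two theorems is $N^{-\sigma}$ with
$\sigma<1/3$.
\item In \cite{KV} the threshold $\alpha^h$ is an unspecified constant depending
on $h$, which may be taken to be $\sup(-h'')$ if $\widehat h\ge0$. The explicit
choice \eqref{convex} has the same property.
\item The measure $\mu$ is the weak limit of $\rho^{h,1}_{N,Q}$, called
$\mu_Q^h$ in \cite{GV,KV}. We recover this fact after Lemma \ref{lem_mom}.
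\end{enumerate}
\end{remark}

Let us compare the argument with earlier work. From \cite{GV} we take the
reference ensemble $P_{N,V}$, the linearization of the interaction by a Gaussian
process $f$, and the use of concentration of measure to bound normalizing
constants. The proof in \cite{KV} starts in the same way and then analyzes each
of the ensembles $P_{N,V-f/N}$. This requires a truncation, an analytic
extension of $f$ with tail bounds for its supremum, and Riemann-Hilbert
asymptotics which are uniform in $f$. It applies directly when $\widehat h\le0$.
The general case, and the lower bound in Theorem \ref{thm_dev} a), are reached
through Vitali's theorem.

We replace these steps by Lemma \ref{lem_cov}, an inequality for fixed $N$ which
holds for complex-valued $f$ and asks for no regularity. The sign of
$\widehat h$ then plays no role, since one may use an imaginary field as in the
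Hubbard-Stratonovich transformation. The inequality is expressed through the
measures $K(t,y)^2dy/K(t,t)$, where $K$ is the Christoffel-Darboux kernel. The
idea that these measures control the effect of multiplying a weight by a positive
function is due to Nevai \cite{Nevai}, see also \cite{BLS,BD}. Proving
universality by comparison of weights is the method of Lubinsky \cite{Lub}. For
a recent covariance bound for two multiplicative functionals of a determinantal
process, see \cite{Buf}.

Apart from the existence of $\mu$, the asymptotic results we quote all concern
the single ensemble $P_{N,V}$. They are the bounds \eqref{conc} on linear
statistics and the kernel asymptotics (K1)--(K3) in the appendix. No result of
\cite{KV} is used.

Section \ref{sec_outline} sets up the linearization. Section \ref{sec_cor}
contains the covariance inequality and the proof of Theorem \ref{thm_cor}, and
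Section \ref{sec_max} treats the largest particle. The estimates on $K$ are
derived in Appendix \ref{app}.

\section{Outline of the Method}\label{sec_outline}

Constants $C,c>0$ may depend on $Q,h,q,T$, and on further parameters shown as
subscripts. We write $F\asymp G$ if $c\le F/G\le C$. We may take $N$ large,
because for each fixed $N$ the quotient in Theorem \ref{thm_dev} is positive and
continuous on $[b+N^{-2/3},T]$.

\subsection*{The reference ensemble}
Let $P:=P_{N,V}$, with expectation $\E$. Let
$\phi=(\phi_0,\dots,\phi_{N-1})^\top$, where $\phi_n=p_ne^{-NV/2}$ and the $p_n$
are the orthonormal polynomials for $e^{-NV}$. Put
\[
 K(t,y):=\phi(t)^\top\phi(y),\qquad D(t):=K(t,t),\qquad
 \Lambda(s):=\int_s^\infty D(t)\,dt .
\]
Then $P(x)=\frac1{N!}\det[\phi_{n}(x_j)]^2$, $\int K(t,y)^2dy=D(t)$ and
$K(t,y)^2\le D(t)D(y)$. For a symmetric function $\Phi$ on $\R^N$ and $t\in\R^k$
set
\[
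 R_k[\Phi](t):=\frac{N!}{(N-k)!}\int_{\R^{N-k}}\Phi(t,x)P(t,x)\,dx ,
\]
so that $R_k[1](t)=\det[K(t_i,t_j)]$. The facts we need about $K$ are as
follows, where
\[
 \widehat K(u,v):=\frac{K(\tau(u),\tau(v))}{c^*N^{2/3}},\qquad
 \delta(t):=\big(N^{-2/3}+|t-b|\big)^{1/2}.
\]

\begin{prop}\label{prop_K}
Fix $q\in\R$ and $T>b$.
\begin{enumerate}[a)]
\item For $u,v\ge q$, both $|\widehat K(u,v)|$ and $|K_\Ai(u,v)|$ are at most
$Ce^{-u-v}$, and $|\widehat K(u,v)-K_\Ai(u,v)|\le CN^{-1/3}e^{-u-v}$.
\item For $t\ge\tau(q)$,
$\int\min(1,|y-b|)\,K(t,y)^2\,dy\le C\delta(t)D(t)$.
\item For $b+N^{-2/3}\le s\le T$, $\Lambda(s)\asymp\FNV(s)$ and
$\Lambda(s)=\FNV(s)\big(1+\O(N^{-1}(s-b)^{-3/2})\big)$.
\item For $\tau(q)\le s\le T$,
$\int_s^\infty\delta(t)^2D(t)\,dt\le C\delta(s)^2\Lambda(s)$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app}. Exchanging one column at a time and using
Hadamard's inequality, we get from a), for all $k$ and $u\in[q,\infty)^k$,
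\begin{align}\label{detdiff}
 \big|\det[\widehat K(u_i,u_j)]-\det[K_\Ai(u_i,u_j)]\big|
 \le N^{-1/3}C^kk^{1+k/2}e^{-2(u_1+\dots+u_k)}.
\end{align}

For a configuration $x$, let
$\nu(\varphi):=\sum_j\varphi(x_j)-N\int\varphi\,d\mu$. Thus $\nu$ is a signed
measure of total mass zero. For real $\varphi$ with
$\|\varphi\|_{C^6}:=\max_{j\le6}\|\varphi^{(j)}\|_\infty<\infty$ one has
\begin{align}\label{conc}
 \E\,e^{\nu(\varphi)-\E\nu(\varphi)}\le e^{\|\varphi'\|_\infty^2/(2\alpha_V)},
 \qquad |\E\,\nu(\varphi)|\le C\|\varphi\|_{C^6}.
\end{align}
The first bound is the standard consequence of the log-Sobolev inequality for
convex fields \cite[Section 4.4]{AGZ}. The second is contained in
\cite[Theorem 1]{Shch}. See also \cite[Section 4]{GV} for both.

\subsection*{Linearization}
Let $\U:=-\frac12\iint h(s-t)\,d\nu(s)\,d\nu(t)$. Up to an additive constant,
$\U$ equals $-\sum_{i<j}h(x_i-x_j)+N\sum_j(V-Q)(x_j)$. Therefore
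\begin{align}\label{tilt}
 P_{N,Q}^h=\frac{e^{\U}P}{\E e^{\U}},\qquad
 \frac{N!}{(N-k)!}\,\rho_{N,Q}^{h,k}=\frac{R_k[e^\U]}{\E e^\U}.
\end{align}
Put $h_\pm(t):=\int\cos(\xi t)\,dm_\pm(\xi)$ and
$e_\xi(y):=\cos\xi y+\sin\xi y$. As $m_\pm$ is even,
$h_\pm(s-t)=\int e_\xi(s)e_\xi(t)\,dm_\pm(\xi)$, and so
\[
 \U=\tfrac12(S_--S_+),\qquad S_\pm:=\int\nu(e_\xi)^2\,dm_\pm(\xi).
\]
Let $X_\pm$ be independent, real, centered Gaussian processes with covariances
$h_\pm(s-t)$. We denote their expectation by $\EG$ and the associated $L^r$
norms by $\|\cdot\|_r$. The increments have variance at most
$C\min(1,|s-t|^2)$, so the paths may be taken continuous. Define
\[
 X:=X_-+iX_+,\qquad f:=X-X(b).
\]
For fixed $x$, the variable $\nu(X_\pm)$ is centered Gaussian with variance
$S_\pm$, and $\nu$ annihilates constants. Hence
\begin{align}\label{lin}
 e^{\U}=\EG\,e^{\nu(f)} .
\end{align}
Since $\EG|e^{\nu(f)}|=e^{S_-/2}$ is bounded in $x$ for each $N$, we may
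exchange $\EG$ with $\E$ and with $R_k$.

By \eqref{tilt} and \eqref{lin}, our task is to show that $e^{\nu(f)}$ is almost
uncorrelated with the edge under $P$. The reason will be that $f$ vanishes at
$b$, and that $K(t,y)^2dy/D(t)$ is concentrated near $b$ by Proposition
\ref{prop_K} b). The normalizing factors are controlled by the next lemma, a
variant of \cite[Proposition 4.7]{GV}.

\begin{lemma}\label{lem_mom}\leavevmode
\begin{enumerate}[a)]
\item There is $p>1$ with $\big\|\,\E|e^{\nu(f)}|\,\big\|_p^p\le\E e^{p^2S_-/2}\le C$.
\item Let $A$ be an event such that $\E[e^{\nu(\varphi)}\mid A]\le C_1$ for all
real $\varphi$ with $\|\varphi\|_{C^6}\le1$. Then $\E[e^\U\mid A]\ge c$, where
$c>0$ depends only on $C_1$ and $h$.
\end{enumerate}
In particular, $\E e^\U\asymp1$.
\end{lemma}

\begin{proof}
a) Choose $p>1$ with $a:=p^3\kappa<\alpha_V/2$. The first inequality follows
from Jensen's inequality and $\EG e^{p\nu(X_-)}=e^{p^2S_-/2}$. For the second we
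may assume $\kappa>0$. Let $Z_\xi:=\nu(e_\xi)-\E\nu(e_\xi)$. By \eqref{conc},
\[
 S_-\le p\int Z_\xi^2\,dm_-(\xi)+C,\qquad
 \E e^{\lambda Z_\xi/\xi}\le e^{\lambda^2/\alpha_V}\quad(\lambda\in\R,\ \xi\ne0).
\]
Averaging over a centered Gaussian $\lambda$ of variance $a$ gives
$\E e^{aZ_\xi^2/(2\xi^2)}\le(1-2a/\alpha_V)^{-1/2}$. By Jensen's inequality for
the probability measure $\xi^2dm_-/\kappa$, the same number bounds
$\E\exp\{\frac{p^3}2\int Z_\xi^2\,dm_-\}$.

b) Since $y^2\le e^y+e^{-y}$, we have
$\E[\nu(e_\xi)^2\mid A]\le2C_1\|e_\xi\|_{C^6}^2$. Thus $\E[S_+\mid A]$ is
bounded, and $\E[e^\U\mid A]\ge\exp\{-\frac12\E[S_+\mid A]\}$ by Jensen's
inequality.

Finally, $\E e^\U\le C$ by a), and b) applies to $A=\R^N$ by \eqref{conc}.
\end{proof}

The lemma shows that the density $e^\U/\E e^\U$ is bounded in $L^p(P)$. By
H\"older's inequality and \eqref{conc}, $|\nu(\varphi)|$ then has bounded mean
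under $P^h_{N,Q}$ whenever $\|\varphi\|_{C^6}<\infty$. This gives Remark
\ref{rem} c).

\section{Proof of Theorem \ref{thm_cor}}\label{sec_cor}

\subsection*{The covariance inequality}
The following lemma uses only that the functions $\phi_n$ are real and
orthonormal.

\begin{lemma}\label{lem_cov}
Let $f:\R\to\C$ be any measurable function with $\int e^{|f|}D<\infty$, and let
$\Phi(x)$ be a constant multiple of $\prod_je^{f(x_j)}$. Put
\[
 \omega:=e^{|f|}-1,\qquad
 \eps(t):=\omega(t)+\frac3{D(t)}\int\omega(y)K(t,y)^2\,dy .
\]
Then for $k\le N$, $t\in\R^k$ and $0<\theta\le1$,
\begin{align}
 \big|R_k[\Phi](t)\big|
 &\le\E|\Phi|\prod_{i=1}^kD(t_i)\big(1+\eps(t_i)\big)^2,\label{apriori}\\
 \big|R_k[\Phi](t)-\E\Phi\cdot R_k[1](t)\big|
 &\le2\theta\,\E|\Phi|\prod_{i=1}^kD(t_i)\Big(1+\frac{\eps(t_i)}\theta\Big)^2.
 \label{cov}
\end{align}
\end{lemma}

\begin{proof}
By homogeneity let $\Phi=\prod_jg(x_j)$ with $g:=e^f$. Consider the
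$N\times N$ matrix $M:=\int g\,\phi\phi^\top$ and the $N\times k$ matrix $W$ with
columns $\phi(t_i)$. Andr\'eief's identity gives
\[
 \E\Phi=\det M,\qquad \E|\Phi|=\det\int|g|\,\phi\phi^\top .
\]
We may assume $\det M\ne0$. Indeed, with $\lambda f$ in place of $f$ this
determinant is analytic in $|\lambda|<1$ and equals $1$ at $\lambda=0$, so we can
let $\lambda\uparrow1$ outside its zeros and use dominated convergence.

Now $\Phi P=\frac{\det M}{N!}\det[J(x_i,x_j)]$ with
$J(s,y):=\phi(s)^\top M^{-1}\phi(y)g(y)$. The kernel $J$ is reproducing and has
trace $N$. Integrating out variables in the usual way
\cite[Section 5.4]{Deift} yields $R_k[\Phi](t)=\det M\cdot\det[J(t_i,t_j)]$.
Consequently the polynomial
\[
 H(z):=\det M\cdot\det\Big(W^\top\big((1-z)I+zM^{-1}\big)W\Big)\cdot
 \prod_{i=1}^k\big(1-z+zg(t_i)\big)
\]
satisfies $H(0)=\E\Phi\cdot R_k[1](t)$ and $H(1)=R_k[\Phi](t)$. We claim that
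\begin{align}\label{Hbound}
 |H(z)|\le\E|\Phi|\prod_{i=1}^kD(t_i)\big(1+|z|\,\eps(t_i)\big)^2
 \qquad\text{for all }z\in\C .
\end{align}
For $z=1$ this is \eqref{apriori}. Schwarz's lemma for $H-H(0)$ on the disc
$|z|\le1/\theta$ turns it into \eqref{cov}.

To prove the claim, put $\gamma:=e^{f/2}$. Choose a number $\zeta$ with
$\zeta^2=-z$ and a measurable function $\sigma$ with $\sigma^2=1-z+z/g$. In
$L^2(\R;\C^2)$ consider the $N+k$ vectors
\[
 v_n:=\phi_n\cdot(\gamma,\,0),\qquad
 w_i:=K(t_i,\cdot)\cdot\big(\zeta(\gamma-\gamma^{-1}),\,\sigma\big).
\]
As $\zeta^2(\gamma-\gamma^{-1})^2+\sigma^2=1-z(g-1)$, their Gram matrix for the
\emph{bilinear} form $(v,w)\mapsto\langle v,\overline w\rangle$ is
\[
 \Gamma=\begin{pmatrix}M&\zeta(M-I)W\\
 \zeta W^\top(M-I)&W^\top\big(I-z(M-I)\big)W\end{pmatrix}.
\]
The Schur complement of $M$ in $\Gamma$ is $W^\top((1-z)I+zM^{-1})W$. Hence
$\det\Gamma$ is the product of the two determinants in $H(z)$. On the other
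hand, $\det\Gamma=\langle\Omega,\overline\Omega\rangle$, where $\Omega$ is the
exterior product of all the $v_n$ and $w_i$. The inequalities of Cauchy-Schwarz
and Hadamard give
\[
 |\det\Gamma|\le\|\Omega\|^2\le\|v_0\wedge\dots\wedge v_{N-1}\|^2
 \prod_{i=1}^k\|w_i\|^2=\E|\Phi|\prod_{i=1}^k\|w_i\|^2 .
\]
Finally, $|g^{\pm1}-1|\le\omega$ implies $|1-z+zg(t_i)|\le1+|z|\eps(t_i)$ and
\[
 \|w_i\|^2=\int\big(|z|\,|g+g^{-1}-2|+|1-z+z/g|\big)K(t_i,y)^2\,dy
 \le D(t_i)\big(1+|z|\eps(t_i)\big).
\]
This proves \eqref{Hbound}.
\end{proof}

\subsection*{Averaging}
We apply the lemma to the Gaussian process $f$ and to $\Phi=e^{\nu(f)}$. Since
$\omega\le|f|e^{|f|}$ and $\EG|f(y)|^2\le C\min(1,|y-b|^2)$, we have
$\|\omega(y)\|_r\le C_r\min(1,|y-b|)$ for all $r\ge1$ and $y\in\R$. In particular,
$\int e^{|f|}D<\infty$ almost surely. Minkowski's inequality and Proposition
\ref{prop_K} b) show that
\begin{align}\label{eps}
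 \|\eps(t)\|_r\le C_r\,\delta(t)\qquad\text{for }t\ge\tau(q).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_cor}]
Let $t_i=\tau(u_i)$ and $\theta=N^{-1/3}$, so that
$\delta(t_i)^2\le C\theta^2(1+|u_i|)$. Apply $\EG$ to \eqref{cov}. By
\eqref{lin}, H\"older's inequality, Lemma \ref{lem_mom} and \eqref{eps},
\[
 \Big|\frac{R_k[e^\U](t)}{\E e^\U}-\det[K(t_i,t_j)]\Big|
 \le C_kN^{-1/3}\prod_{i=1}^kD(t_i)(1+|u_i|).
\]
After division by $(c^*N^{2/3})^k$ the right hand side is $\O(N^{-1/3})$, by
Proposition \ref{prop_K} a). The theorem follows from \eqref{detdiff},
\eqref{tilt} and $N!/(N-k)!=N^k(1+\O(1/N))$.
\end{proof}

\section{Proofs of the Theorems on the Largest Particle}\label{sec_max}

Let $A_s:=\{x_{\max}>s\}$. Both theorems come from a comparison of
$P^h_{N,Q}(A_s)$ with $P(A_s)$, which we obtain by summing \eqref{cov} over $k$.

\begin{lemma}\label{lem_gap}
In the situation of Lemma \ref{lem_cov}, fix $s\in\R$ and put
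$\Lambda:=\Lambda(s)$ and
$\Theta:=\big(\Lambda^{-1}\int_s^\infty\eps^2D\big)^{1/2}$. Then
\[
 \big|\E[\Phi\one_{A_s}]-\E\Phi\cdot P(A_s)\big|
 \le2(\Theta+\Theta^2)(e^{4\Lambda}-1)\,\E|\Phi| .
\]
\end{lemma}

\begin{proof}
Inclusion-exclusion gives
\begin{align}\label{incl}
 \E[\Phi\one_{A_s}]=\sum_{k=1}^N\frac{(-1)^{k-1}}{k!}
 \int_{(s,\infty)^k}R_k[\Phi](t)\,dt .
\end{align}
If $\Theta<\theta\le1$, then $\int_s^\infty D\,(1+\eps/\theta)^2\le4\Lambda$.
Using \eqref{incl} for $\Phi$ and for $1$, we get from \eqref{cov} the bound
$2\theta(e^{4\Lambda}-1)\E|\Phi|$. Now let $\theta\downarrow\Theta$.

If $\Theta\ge1$, apply \eqref{apriori} with $k=1$ to $\operatorname{Re}f$, for
which $\eps$ is no larger. It gives
$\E[|\Phi|\one_{A_s}]\le\int_s^\infty R_1[|\Phi|]\le4\Theta^2\Lambda\,\E|\Phi|$.
As $P(A_s)\le\Lambda$, the left hand side in the lemma is at most
$5\Theta^2\Lambda\,\E|\Phi|$, which suffices.
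\end{proof}

Let $\tau(q)\le s\le T$. Then $\delta(s)\le C$, and $\Lambda(s)\le C$ by
Proposition \ref{prop_K} a). For the Gaussian process $f$, Minkowski's
inequality, \eqref{eps} and Proposition \ref{prop_K} d) give
$\|\Theta^2\|_r\le C_r\delta(s)^2$. We apply $\EG$ in Lemma \ref{lem_gap} and use
\eqref{tilt}, \eqref{lin}, H\"older's inequality and Lemma \ref{lem_mom} as
before. The result is
\begin{align}\label{compare}
 \big|P_{N,Q}^h(A_s)-P(A_s)\big|\le C\,\delta(s)\,\Lambda(s),
 \qquad\tau(q)\le s\le T .
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_TW}]
Let $s=\tau(u)$ with $u\ge q$. Compare \eqref{F2} with \eqref{incl} for $\Phi=1$
by means of \eqref{detdiff}, noting that $\det[\widehat K(u_i,u_j)]=0$ for $k>N$.
As $\sum_kC^kk^{1+k/2}/k!<\infty$, we find $P(A_s)=1-F_2(u)+\O(N^{-1/3})$. For
$s\le b+1$ the right hand side of \eqref{compare} is at most
$CN^{-1/3}(1+|u|)^{1/2}e^{-2u}$, which proves the estimate in this range. Both
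$1-F_2(u)$ and $P^h_{N,Q}(A_s)$ are thus $\O(N^{-1/3})$ at $s=b+1$, and by
monotonicity also for larger $s$. Uniform convergence on $\R$ follows from
monotonicity and $F_2(-\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dev}]
By Andr\'eief's identity, $1-P(A_t)=\det(I-\int_t^\infty\phi\phi^\top)$. The
matrix $\int_t^\infty\phi\phi^\top$ has eigenvalues in $[0,1]$ and trace
$\Lambda(t)$, so
\begin{align}\label{PA}
 1-e^{-\Lambda(t)}\le P(A_t)\le\Lambda(t).
\end{align}
With \eqref{compare} this gives
$P^h_{N,Q}(A_t)=\Lambda(t)\big(1+\O(\Lambda(t)+\delta(t))\big)$. Here
$\delta(t)\le\sqrt{2(t-b)}$ and $\FNV(t)\le CN^{-1}(t-b)^{-3/2}$. Proposition
\ref{prop_K} c) now yields b) and the upper bound in a).

For the lower bound, let $\varphi$ be real with $\|\varphi\|_{C^6}\le1$. Apply
Lemma \ref{lem_gap} to $\Phi=e^{\nu(\varphi)}$, for which $\Theta\le4(e-1)$. By
\eqref{conc} and \eqref{PA},
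\[
 \E[e^{\nu(\varphi)}\one_{A_t}]\le C\Lambda(t)\le CP(A_t).
\]
So Lemma \ref{lem_mom} b) applies to $A_t$, and
\[
 P^h_{N,Q}(A_t)=P(A_t)\,\frac{\E[e^\U\mid A_t]}{\E e^\U}
 \ge c\,\Lambda(t)\ge c\,\FNV(t).\qedhere
\]
\end{proof}

\appendix
\section{Estimates for the Reference Ensemble}\label{app}

Write $\eta(y):=\eta_V(|y|/b)$ for $|y|\ge b$ and $\eta:=0$ on $[-b,b]$. We quote
three statements on the kernel of a fixed even, real analytic field $V$ with
$\alpha_V>0$. They come from the Riemann-Hilbert analysis of \cite{DKMVZ}, and
we take them, in weakened form, from \cite[Theorems 1.8, 1.5 (ii) and
1.3 (a)]{KSSV}. Let $q\in\R$ and $L>b$ be fixed.
\begin{enumerate}
\item[(K1)] For $q\le u,v\le N^{1/10}$,
$|\widehat K(u,v)-K_\Ai(u,v)|\le CN^{-1/3}e^{-u-v}$.
\item[(K2)] There is $C_0\ge1$ such that for $b+C_0N^{-2/3}\le t\le L$,
\[
 D(t)=\frac{b\,e^{-N\eta(t)}}{4\pi(t^2-b^2)}
 \Big(1+\O\Big(\frac1{N(t-b)^{3/2}}\Big)\Big).
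\]
\item[(K3)] For $t,y\in[-L,L]$,
\[
 K(t,y)=\frac{k_1(t)k_2(y)-k_2(t)k_1(y)}{t-y}+\O\big(N^{-1}|k(t)|\,|k(y)|\big),
\]
with a vector $k=(k_1,k_2)$ of the following form. In a fixed neighborhood of $b$,
\[
 k_1=-\Ai'(\zeta)/(N^{1/6}d),\qquad k_2=N^{1/6}d\,\Ai(\zeta),
\]
where $d(y)\asymp1$, $\zeta(y)\asymp N^{2/3}(y-b)$, and
$\frac43\zeta^{3/2}=N\eta$ for $y\ge b$. Near $-b$ one has
$k(y)=\pm(k_2(-y),k_1(-y))$. Elsewhere $|k|^2\le Ce^{-N\eta}$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop_K}]
We first choose $L$. The number $D(y)e^{NV(y)}$ is the maximum of $p(y)^2$ over
polynomials of degree less than $N$ with $\int p^2e^{-NV}=1$. Expansion in
Legendre polynomials shows $p(y)^2\le(C+C|y|)^{2N}\int_{-1}^1p^2$. As $V$ grows
at least quadratically, $D(y)\le e^{N(C-cy^2)}$. We can therefore fix
$L>\max(T,\eta(T))+1$ with
\begin{align}\label{far}
 D(y)\le e^{-N|y|}\qquad\text{for }|y|\ge L .
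\end{align}
On $(b,L]$ we have $\eta\asymp(t-b)^{3/2}$, $\eta'\asymp(t-b)^{1/2}$ and
$|\eta''|\le C(t-b)^{-1/2}$.

a) By (K1), (K2) and \eqref{far}, $\widehat K(u,u)\le Ce^{-4u}$ for all $u\ge q$.
The same holds for $K_\Ai$. By the Cauchy-Schwarz inequality both kernels are
$\O(e^{-2u-2v})$. This gives the first assertion, and also the second if
$\max(u,v)>N^{1/10}$. The remaining case is (K1).

Since $K_\Ai(u,u)>0$, it follows that
\begin{align}\label{near}
 D(t)\asymp N^{2/3},\quad\Lambda(t)\asymp1
 \qquad\text{for }\tau(q)\le t\le b+C_0N^{-2/3}.
\end{align}

b) As $\int K(t,y)^2dy=D(t)$, we may assume $t\le b+1$. The region
$|y-b|\le2\delta(t)^2$ contributes at most $2\delta(t)^2D(t)$, and $|y|\ge L$
contributes at most $Ce^{-N}D(t)$ by \eqref{far}. For the remaining $y$ we use
(K3). Put $r(y):=\delta(y)/\delta(-y)$. The standard bounds
\[
 |\Ai(\zeta)|\le C(1+|\zeta|)^{-1/4}e^{-\frac23\zeta_+^{3/2}},\qquad
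 |\Ai'(\zeta)|\le C(1+|\zeta|)^{1/4}e^{-\frac23\zeta_+^{3/2}}
\]
give $k_1^2\le Cre^{-N\eta}$ and $k_2^2\le Cr^{-1}e^{-N\eta}$ on $[-L,L]$. Since
$r^{\pm1}\le CN^{1/3}$, the error term in (K3) is absorbed in the bound
\[
 (t-y)^2K(t,y)^2\le C\Big(\frac{r(t)}{r(y)}+\frac{r(y)}{r(t)}\Big)e^{-N\eta(t)}.
\]
For $|y-b|\ge2\delta(t)^2$ we have $|t-y|\ge|y-b|/2$ and
\[
 r(t)\asymp\delta(t)\le Cr(y)\le C|y-b|^{1/2}|y+b|^{-1/2}.
\]
Moreover, $e^{-N\eta(t)}\le C\delta(t)^2D(t)$ by (K2) and \eqref{near}. Hence
\[
 |y-b|\,K(t,y)^2\le C\delta(t)D(t)\,|y^2-b^2|^{-1/2},
\]
and the last factor is integrable over $[-L,L]$.

c) The leading term in (K2) equals $N\eta'\FNV$, and logarithmic differentiation
gives $-\FNV'=\FNV\cdot(N\eta'+\O(1/(t-b)))$. Therefore
\begin{align}\label{int}
 \int_s^LD=\big(\FNV(s)-\FNV(L)\big)\Big(1+\O\Big(\frac1{N(s-b)^{3/2}}\Big)\Big)
\end{align}
for $b+C_0N^{-2/3}\le s\le L$, where we enlarge $C_0$ so that the error term is
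at most $1/2$ in modulus. For $s\le T$, both $\FNV(L)$ and $\Lambda(L)$ are
$\O(e^{-cN}\FNV(s))$. This proves c) for $s\ge b+C_0N^{-2/3}$. For smaller $s$ it
suffices to note that $\FNV(s)\asymp1\asymp\Lambda(s)$.

d) By \eqref{int}, (K2) and \eqref{near}, $\int_t^LD\le CN^{-2/3}D(t)$ for
$\tau(q)\le t\le L$. Integration over $t\in[s,L]$ gives
$\int_s^L(t-s)D(t)\,dt\le CN^{-2/3}\Lambda(s)$. By \eqref{far} and c), the
integral over $[L,\infty)$ obeys the same bound. Since
$\delta(t)^2\le\delta(s)^2+t-s$ and $N^{-2/3}\le\delta(s)^2$, the assertion
follows.
\end{proof}

\end{document}
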